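\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}

\def\re{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\en{{\rm h}_{\rm top}}
\def\hm{{\rm h}}
\def\euc{g_{\rm euc}}

\begin{document}
\title{Minimal entropy and exotic spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the minimal topological entropy of a closed manifold of dimension different from four is unchanged by connected sum with a homotopy sphere. In particular, the exotic hyperbolic manifolds of Farrell and Jones have exactly the minimal entropy of their hyperbolic models, although their minimal volume is known to be larger. They carry no entropy minimizing metric.

The result follows from a statement about individual metrics. For a $C^\infty$-dense set of metrics, any exotic sphere can be inserted in an arbitrarily small ball with an arbitrarily small increase of topological entropy. We also prove that this property characterizes homotopy spheres among all closed summands.
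\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M^n$ is a closed connected smooth manifold. For a Riemannian metric $g$ we write $\en(g)$ for the topological entropy of the geodesic flow, and $\lambda(g)$ for the exponential growth rate of the volume of balls in the universal covering. Their infima over the smooth metrics of volume one are the {\it minimal entropy} $\hm(M)$ and the {\it minimal volume entropy} $\lambda(M)$. One says that the {\it minimal entropy problem can be solved} for $M$ when the first infimum is attained. Both invariants are controlled by Gromov's minimal volume (see \cite{PP1}):
\begin{equation}\label{chain}
\lambda(M)^n\le \hm(M)^n\le (n-1)^n\,{\rm MinVol}(M).
\end{equation}

The two ends of (\ref{chain}) behave very differently. I. Babenko \cite{Ba} proved that $\lambda(M)$ is a homotopy invariant, and M. Brunnbauer \cite{Br} that it depends only on the image of the fundamental class in the homology of $\pi_1(M)$. On the other hand, L. Bessi\`eres \cite{Be} proved that the minimal volume depends on the smooth structure. His theorem applies to the manifolds $H\#\Sigma$ of F.T. Farrell and L.E. Jones \cite{FJ}. Here $H$ is hyperbolic, $\Sigma$ is an exotic sphere, and $H\#\Sigma$ is homeomorphic but not diffeomorphic to $H$.

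G. Paternain and J. Petean \cite{PP1} asked whether the middle term of (\ref{chain}) depends on the smooth structure, and D. Kotschick raised the question again in \cite{Ko}. We answer it, on every manifold, for the smooth structures obtained from exotic spheres.

\medskip
\noindent{\bf Theorem A.} {\it Let $\Sigma$ be a homotopy sphere of dimension $n\ne4$. Then $\hm(M\#\Sigma)=\hm(M)$ for every closed connected $n$-manifold $M$.}
\medskip

G. Besson, G. Courtois and S. Gallot \cite{BCG} showed that a locally symmetric metric of negative curvature minimizes entropy, even among metrics on manifolds that map to the given one with degree one. In dimension at least three, equality forces the map to be homotopic to a homothety. Their theorem, that of Bessi\`eres and Theorem A give the following.

\medskip
\noindent{\bf Corollary.} {\it Let $(H,g_0)$ be a closed oriented locally symmetric manifold of negative curvature and dimension $n\ge7$. Let $\Sigma$ be a homotopy sphere such that $M=H\#\Sigma$ is not diffeomorphic to $H$. Then
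\[\hm(M)^n=\en(g_0)^n\,{\rm Vol}(H,g_0),\]
and the minimal entropy problem cannot be solved for $M$. If $H$ is real hyperbolic, the second inequality in {\rm (\ref{chain})} is strict for $M$.}
\medskip

The closest earlier estimate comes from the almost hyperbolic metrics of \cite{FJ}. They show that $\hm(H\#\Sigma)/\hm(H)$ is close to $1$ when $H$ is real hyperbolic with large injectivity radius. Equality cannot be reached by metrics whose Ricci curvature is bounded below by $-(n-1)$ and whose volume tends to the hyperbolic one, because of the gap theorem in \cite{BBCG}. Our metrics concentrate the exotic sphere near a point. We write $X^\circ$ for a closed manifold $X$ with an open ball removed.

\medskip
\noindent{\bf Theorem B.} {\it Let $n\ge7$ and $p\in M$. There is a $C^\infty$-dense set of metrics $g$ on $M$ with the following property. For every homotopy $n$-sphere $\Sigma$ and every $\eta>0$ there are a ball $B$ around $p$ of radius less than $\eta$ and a smooth metric $g'$ on $M\#\Sigma=(M\setminus B)\cup\Sigma^\circ$ such that:
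\begin{enumerate}
\item $g'=g$ on $M\setminus B$;
\item the volume and the diameter of $(\Sigma^\circ,g')$ are less than $\eta$;
\item $\en(g')\le\en(g)+\eta$.
\end{enumerate}}
\medskip

Topological entropy is upper semicontinuous in the $C^\infty$ topology \cite{N,Y}. We may therefore apply Theorem B to metrics near a round or a flat one.

\medskip
\noindent{\bf Corollary.} {\it Every homotopy sphere $\Sigma$ of dimension $n\ge7$ carries metrics $g_i$ with $\en(g_i)\to0$ that converge to the unit round sphere, both in volume and in the Gromov--Hausdorff sense. The same holds for $T^n\#\Sigma$ and any flat torus.}
\medskip

The smallness of $B$ is not what makes Theorem B true. A small obstacle usually contributes a definite amount of entropy, as D. Burago, S. Ferleger and A. Kononenko showed for the Lorentz gas \cite{BFK}. For all other summands this contribution is unavoidable.

\medskip
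\noindent{\bf Theorem C.} {\it Suppose that $n\ge3$ and $\pi_1(M)$ is infinite. Given a metric $g$ and a point $p\in M$, there are $c>0$ and a ball $B$ around $p$ with the following property. Let $X$ be a closed connected $n$-manifold which is not a homotopy sphere. Then every smooth metric $g'$ on $(M\setminus B)\cup X^\circ$ with $g'\le(1+c)^2g$ on $M\setminus B$ satisfies $\en(g')\ge\lambda(g)+c$.}
\medskip

If $g$ is flat or negatively curved then $\en(g)=\lambda(g)$. Near such a metric, the conclusion of Theorem B therefore holds for no summands other than homotopy spheres. Theorem C is a quantitative form of the obstruction to zero entropy on connected sums found in \cite{PP2}, and like that result it rests on loop space homology.

These theorems do not settle the question of Paternain and Petean in full. We do not treat smooth structures that cannot be made to agree outside a ball, and we say nothing about smooth structures in dimension four.

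We end with an informal picture of the proof of Theorem B. Place a tiny scatterer at a point $p$ of a flat torus. If it can send each incoming direction to each outgoing one, then geodesic loops at $p$ can be concatenated freely, and this produces entropy. A theorem of Cerf allows us to give the exotic sphere the shape of a thin {\it needle}, along which the metric varies slowly. The component of the velocity along the needle is then almost conserved, so two loops can follow each other only if these components match. For a typical metric such matches are rare. We shall find that a geodesic meets the needle at most twice in a long time $T$, and that each meeting multiplies the number of orbits by only $e^{o(T)}$.

Conservation of tangential momentum at a thin scatterer is familiar from the degenerate billiards of S. Bolotin \cite{Bo}. We count orbits by the method of Yomdin and Gromov \cite{Y,G}, letting the order of differentiability grow as the scale shrinks, as in \cite{BLY}. This relies on the polynomial bounds of G. Binyamini and D. Novikov \cite{BN}. Our use of random perturbations follows ideas of V. Kaloshin and B. Hunt \cite{KH}; see \cite{CG} for related results on metrics.

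\section{Preliminaries on Gevrey maps and topological entropy}

The letter $C$ denotes positive constants which may change from line to line. They may depend on the data that have been fixed, but never on the large or small parameters under discussion.

\subsection{Gevrey maps}

A smooth map $F$ between open subsets of Euclidean spaces is {\it Gevrey} if on each compact set there is an $A$ such that $\|D^jF\|\le A^{j+1}(j!)^2$ for all $j\ge0$. A family is {\it uniformly Gevrey} if one $A$ serves for all its members, on a fixed neighbourhood of the compact set in question. Analytic maps are Gevrey, and there are Gevrey cut-off functions. The class is stable under products, differentiation, composition, the inverse and implicit function theorems, and the solution of ordinary differential equations for a bounded time. The resulting constants depend only on those of the data \cite{K1,K2}. We fix a real analytic structure on $M$ and recall that analytic metrics are $C^\infty$-dense.

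Fa\`a di Bruno's formula gives
\begin{equation}\label{faa}
\frac{\|D^j(F\circ G)\|}{j!}\le\sum_{i=1}^{j}\frac{\|D^iF\|}{i!}
\sum_{\substack{j_1+\dots+j_i=j\\ j_1,\dots,j_i\ge1}}\ \prod_{l=1}^i\frac{\|D^{j_l}G\|}{j_l!}.
\end{equation}
It follows that the flow $\phi_t$ of a compactly supported Gevrey vector field on $\re^d$ satisfies, for some $L\ge1$,
\begin{equation}\label{iter}
\|D^j\phi_\ell\|\le e^{L\ell j}(j!)^2\qquad\text{for all integers } j,\ell\ge1.
\end{equation}
Indeed, attach to $F$ the series $\sum_{j\ge1}\|D^jF\|s^j/(j!)^2$. By (\ref{faa}) and the inequality $i!\,j_1!\cdots j_i!\le j!$, the series of a composition is majorized by the composition of the series. The series of $\phi_1$ is majorized by $as/(1-as)$ for some $a\ge2$, whose $\ell$-th iterate is majorized by $a^\ell s/(1-2a^\ell s)$.

\subsection{The cost of a map}

Fix $d$ so large that all the Euclidean spaces below can be regarded as subspaces of $\re^d$. Let $I=(0,1)^d$ and let $m\ge2$ be an integer. A {\it chart} is a $C^m$ map $\sigma:I\to\re^d$ with $\|D^j\sigma\|\le j!$ for $1\le j\le m$.

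\begin{Definition}
Let $E\subset\re^d$ and $F:E\to\re^d$. The cost $c_m(F)$ is the least number $Q$ with the following property. For every chart $\sigma$ there are $1$-Lipschitz maps $\psi_i:I\to I$ and charts $\sigma_i$, $1\le i\le Q$, such that whenever $\sigma(x)\in E$ we can find $i$ and $y\in I$ with
\[\psi_i(y)=x,\qquad \sigma_i(y)=F(\sigma(x)).\]
\end{Definition}

The cost is subadditive when the domain is written as a union. It is submultiplicative under composition, as one sees by applying the definition again to each $\sigma_i$.

\begin{Lemma}\label{span}
Suppose that $F_k\circ\dots\circ F_1$ is defined on a subset $E$ of a fixed bounded region, and let $0<\rho\le1$. Then $E$ is a union of at most $C\rho^{-d}\prod c_m(F_i)$ sets $Y$ such that $Y$ and all the sets $F_i\circ\dots\circ F_1(Y)$ have diameter at most $\rho$.
\end{Lemma}

\begin{proof}
Cover $E$ by $C$ translates of $I$ and apply the definition $k$ times. We obtain at most $C\prod c_m(F_i)$ sequences $\sigma^0,(\psi^1,\sigma^1),\dots,(\psi^k,\sigma^k)$. For each $x\in E$, one of these sequences and some $y\in I$ satisfy
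\[F_i\circ\dots\circ F_1(x)=\sigma^i\circ\psi^{i+1}\circ\dots\circ\psi^k(y),\qquad 0\le i\le k.\]
The maps on the right are $1$-Lipschitz. Now cut $I$ into cubes of diameter at most $\rho$.
\end{proof}

We use the following form of the Yomdin--Gromov algebraic lemma.

\begin{Theorem}[Theorem 1 in \cite{BN}]\label{alg}
Let $X\subset[0,1]^N$ be a semialgebraic set of dimension $d$, defined by polynomial equations and strict inequalities whose degrees add up to $\beta$. Then $X$ is covered by the images of at most $P_N(\beta)\,m^d$ maps $\xi:(0,1)^d\to X$ with $|\partial^\alpha\xi|\le\alpha!$ for $|\alpha|\le m$. Here $P_N$ is a polynomial depending only on $N$.
\end{Theorem}

\begin{Lemma}\label{basic}
There is $b=b(d)$ with the following property. Let $A,\Lambda\ge1$, and suppose that $F:\re^d\to\re^d$ satisfies $\|D^jF\|\le\Lambda A^j(j!)^2$ for $1\le j\le m$. If $F(E)$ has diameter at most $1$, then $c_m(F|_E)\le(Am)^b\Lambda^{d/m}$.
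\end{Lemma}

\begin{proof}
Let $\sigma$ be a chart. By (\ref{faa}), $\|D^m(F\circ\sigma)\|\le m!\,\Lambda(2Am)^m$. Cover $I$ by at most $C(Am)^d\Lambda^{d/m}$ open subcubes of side at most $(4\sqrt d\,Am\Lambda^{1/m})^{-1}$. Rescaling one of them to $I$ turns $F\circ\sigma$ into a map $G$ with $\|D^mG\|\le m!\,(2\sqrt d)^{-m}$.

Write $G=P+R$, where $P$ is a Taylor polynomial of degree $m-1$. Taylor's formula gives $\|D^jR\|\le j!\binom mj2^{-m}\le j!$ for $0\le j\le m$. Choose $z\in F(E)$. The points that correspond to $E$ lie in the set $\{|P-z|<3\}$. Apply Theorem \ref{alg} to the graph of $P$ over this set, after a translation and a fixed rescaling. The graph is covered by at most $m^C$ maps $(\psi,P\circ\psi)$ whose $j$-th derivatives are bounded by $C^jj!$ for $1\le j\le m$. By (\ref{faa}) a bound of the same form holds for $R\circ\psi$, and hence for $G\circ\psi$. A last subdivision into $C$ cubes makes $\psi$ a $1$-Lipschitz map and $G\circ\psi$ a chart. All these constants depend only on $d$.
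\end{proof}

Later we shall deal with maps depending on the small parameter $r=e^{-m}$. Such a map is {\it elementary} if it is the restriction of $r^{-1}F$, with $F$ uniformly Gevrey, to a set on which both the argument and the value are bounded independently of $r$. This includes uniformly Gevrey maps on bounded sets. The product of an elementary map with the identity of a bounded interval is again elementary. Multiplying $F$ by a cut-off function and splitting the domain into boundedly many pieces, we see from Lemma \ref{basic} that
\begin{equation}\label{elem}
\text{an elementary map has cost at most } m^C.
\end{equation}

\subsection{The cost of the geodesic flow}

Let $g$ be a Gevrey metric on $M$, with unit sphere bundle $SM$ and geodesic flow $\phi_t$. We embed $TM$ analytically in $\re^d$ and extend the geodesic vector field of $SM$ to a compactly supported Gevrey field.

\begin{Proposition}\label{free}
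Let $h=\en(g)$ and $\eta>0$. There are $C$ and $m_0$ such that, for all $m\ge m_0$ and all integers $1\le\ell\le T$,
\[\log c_m(\phi_\ell|_{SM})\le(h+4\eta)\ell+C\sqrt T\log m.\]
\end{Proposition}

\begin{proof}
Let $R(\varepsilon,\ell)$ be the least number of sets $Y$ that cover $SM$ and satisfy ${\rm diam}\,\phi_i(Y)\le\varepsilon$ for $i=0,\dots,\ell$. Given an integer $N\ge1$, put $\varepsilon=e^{-LN}$ and $k=\lceil\ell/N\rceil$. Choose integers $0=\ell_0<\dots<\ell_k=\ell$ with gaps at most $N$. Take one of the sets $Y$ and a point $x\in Y$, and let $x_i=\phi_{\ell_i}(x)$. On $Y$ the map $\phi_\ell$ is the composition of the $k+2$ maps
\[y\mapsto\frac{y-x_0}{\varepsilon},\qquad
z\mapsto\frac{\phi_{\ell_{i+1}-\ell_i}(x_i+\varepsilon z)-x_{i+1}}{\varepsilon},\qquad
z\mapsto x_k+\varepsilon z.\]
By (\ref{iter}), Lemma \ref{basic} applies to each of them with $A=1$ and $\Lambda=e^{LN}$. Thus
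\begin{equation}\label{blocks}
c_m(\phi_\ell|_{SM})\le R(e^{-LN},\ell)\,\bigl(m^be^{LNd/m}\bigr)^{\ell/N+3}.
\end{equation}

First fix $m=m_0\ge Ld/\eta$ and $N=N_0\ge b\log m_0/\eta$. The definition of entropy gives $R(e^{-LN_0},\ell)\le Ce^{(h+\eta)\ell}$. Apply Lemma \ref{span} to the maps above. The times between the $\ell_i$ are controlled by the fixed Lipschitz constant $e^{LN_0}$, so
\[R(\rho,\ell)\le C\rho^{-d}e^{(h+3\eta)\ell}\qquad\text{for all } 0<\rho\le1,\ \ell\ge1.\]
Inserting this in (\ref{blocks}), with $N=\lceil\sqrt T\rceil$ and any $m\ge m_0$, proves the proposition.
\end{proof}

\section{Exotic spheres as needles}

Fix a homotopy sphere $\Sigma$ of dimension $n\ge7$. It is represented by a compactly supported diffeomorphism $\varphi$ of $\re^{n-1}$. This means that cutting a manifold along a small hypersurface disc and regluing by $\varphi$ produces the connected sum with $\Sigma$. Only the compactly supported isotopy class of $\varphi$ matters. By Cerf's pseudo-isotopy theorem \cite{Ce}, we can choose $\varphi$ so that it preserves one coordinate function. This is the equality $\Gamma^n_2=\Theta_n$ in the Gromoll filtration; see \cite[Section 1]{CS}.

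\begin{Lemma}\label{family}
There are a Gevrey diffeomorphism $\varphi$ representing $\Sigma$ and a Gevrey family $k_t$, $t\in\re$, of metrics on $\re^{n-1}$ such that:
\begin{enumerate}
\item outside a fixed compact subset of $\{|z|<1\}$, $\varphi$ is the identity and $k_t=\euc$;
\item $k_t=\euc$ for $t\le-1/2$, and $k_t=\varphi^*\euc$ for $t\ge1/2$;
\item there is $s_0$ such that every unit speed geodesic of any $k_t$ that starts in $\{|z|\le6\}$ lies in $\{|z|>7\}$ at all times $s\ge s_0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Transplant Cerf's representative into a box of polar coordinates, with the preserved coordinate as the radius. Then $\varphi$ is supported in $\{1/3<|z|<2/3\}$ and $|\varphi(z)|=|z|$.

Let $u$ be a nondecreasing function of $|z|$ which is constant near $0$ and vanishes for $|z|\ge3/4$. When a metric $k$ is replaced by $e^{2u}k$, the second fundamental form ${\rm II}$ of the spheres $\{|z|={\rm const}\}$ becomes $e^u({\rm II}+\nu(u)k)$, where $\nu$ is the outward unit normal. Consider the three consecutive paths
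\[e^{2su}\euc,\qquad e^{2u}\bigl((1-s)\euc+s\,\varphi^*\euc\bigr),\qquad \varphi^*\bigl(e^{2(1-s)u}\euc\bigr),\]
where $s\in[0,1]$. They fit together because $u\circ\varphi=u$. The spheres are strictly convex along the first path. Since $\varphi$ preserves them, they are strictly convex along the third. The same holds along the second if $u$ increases fast enough on $[1/3,2/3]$. Reparametrizing, we obtain a smooth family satisfying (1) and (2).

Suppose that a geodesic of one of these metrics stayed in a compact set for all positive time. On its $\omega$-limit set, $|z|$ would attain a positive maximum, and this contradicts strict convexity. So every geodesic leaves $\{|z|\le7\}$, and then it never returns. Compactness gives (3). Property (3) persists under small smooth perturbations of the family, so we may mollify $\varphi$ and $k_t$ to make them Gevrey while keeping (1) and (2).
\end{proof}

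Let $r=e^{-m}$ be small, and give $\re\times\re^{n-1}$ the metric
\[G_r=dt^2+r^2k_t.\]
The {\it needle} is the set $\mathcal N=\{|t|\le1,\ |z|\le1\}$. Outside $\mathcal N$ and near its boundary we put $y=rz$ for $t\le0$ and $y=r\varphi(z)$ for $t>0$. These are smooth coordinates $(t,y)$ in which $G_r$ is Euclidean. Thus we can remove the cylinder $\{|t|\le1,\ |y|\le r\}$ from a flat region and put $\mathcal N$ in its place. The result is the connected sum with $\Sigma$. As the cylinder is convex, a $G_r$-geodesic that leaves $\mathcal N$ never comes back to it.

\begin{Lemma}\label{needle}
The following hold for all small $r$.

\noindent{\bf a.} A unit speed geodesic of $G_r$ spends time less than $3$ in $\mathcal N$, and its velocity $\dot t$ changes by at most $Cr$.

\noindent{\bf b.} Let $E$ be the set of unit vectors based outside $\mathcal N$, with $|(t,y)|\le4$, whose geodesics meet $\mathcal N$ in positive time. Then $E$ is a union of at most $Cm$ sets, on each of which the time $10$ map is a composition of at most $C$ elementary maps. Here the coordinates $(t,y)$ are used at both ends.
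\end{Lemma}

\begin{proof}
For $1\le\kappa\le1/r$ put $v=\dot t$ and $w=\dot z/\kappa$, and let a prime denote $\kappa^{-1}$ times the time derivative. The geodesic equations become
\begin{equation}\label{ode}
\begin{aligned}
t'&=v/\kappa, & v'&=\tfrac12r^2\kappa\,(\partial_tk_t)(w,w),\\
z'&=w, & w'&=-\Gamma_t(w,w)-(v/\kappa)\,k_t^{-1}(\partial_tk_t)\,w,
\end{aligned}
\end{equation}
where $\Gamma_t$ denotes the Christoffel symbols of $k_t$. This system is Gevrey in the variables and in the parameters $1/\kappa,\ r^2\kappa\in[0,1]$. We measure $w$ with $k_t$. Since $|v|\le1$, the function $\log|w|$ has bounded derivative. Outside $\mathcal N$ we have $|w|=|\dot y|/(r\kappa)$.

When $1/\kappa=0$, the variable $t$ is constant and $z$ follows a geodesic of $k_t$. By Lemma \ref{family}(3) and compactness, there is $\kappa_0$ with the following property. If $\kappa\ge\kappa_0$, a solution that starts with $|t|\le10$, $|v|\le1$, $|z|\le6$ and $1\le|w|\le2$ has $|z|>6$ after rescaled time $s_0$. It is then moving away from the axis along a straight line.

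{\bf a)} Suppose that $|\dot z|\ge\kappa_0$ on entry, and take $\kappa=|\dot z|$. The geodesic leaves within time $s_0/\kappa$, which we may assume to be less than $1$, and $v$ changes by at most $Cr^2\kappa\le Cr$. If instead $|\dot z|\le\kappa_0$ on entry, take $\kappa=1$. During the next three units of time $|\dot z|\le C$, so $|v|\ge9/10$. Hence the geodesic leaves, and $v$ changes by at most $Cr^2$.

{\bf b)} A vector in $E$ enters $\mathcal N$ before time $6$ and has left it by time $9$. Consider first the vectors with $|\dot y|\le\kappa_0r$. They satisfy $|y|\le Cr$, so $(t,z,v,\dot z)$ is bounded. To pass to these coordinates we divide $y$ and $\dot y$ by $r$ and, if $t>0$, apply the tangent map of $\varphi^{-1}$. We then follow (\ref{ode}) with $\kappa=1$ for time $10$, and change coordinates back. Once the signs of $t$ at the two ends are specified, all these maps are elementary.

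The remaining vectors fall into at most $Cm$ classes $\kappa\le|\dot y|/r\le2\kappa$, with $\kappa=2^j\kappa_0$. Fix one class and put $w=\dot y/(r\kappa)$. We move along the initial straight line to the time
\[\theta=-\frac{\langle y,w\rangle}{r\kappa|w|^2}-\frac2\kappa,\]
which is $2/\kappa$ before its closest approach to the axis. This time precedes the entry into $\mathcal N$, and $-1\le\theta\le6$. The position is then
\[t+\theta v,\qquad z=\frac1r\Bigl(y-\frac{\langle y,w\rangle}{|w|^2}\,w\Bigr)-2w,\]
with $|t+\theta v|\le10$ and $2\le|z|\le5$. These formulas define elementary maps. We retain $\theta$ as an extra coordinate and follow (\ref{ode}) for rescaled time $s_0$. Finally we follow a straight line for the remaining time $10-\theta-s_0/\kappa$. The last two maps are uniformly Gevrey.
\end{proof}

\section{Returning geodesics of a typical metric}\label{typical}

In this section we construct the dense set of metrics in Theorem B. Start with an analytic metric $g_0$, and let $x$ be normal coordinates at $p$. The property in Theorem B is invariant under scaling. We may therefore assume that these coordinates are defined on $\{|x|\le30\}$, and that $g_0$ is there as $C^4$-close to $\euc$ as we wish. We regard tangent vectors in this ball as elements of $\re^n$, and write $\tau(v)$ for the first component of $v$.

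Let $\chi$ be a Gevrey function supported in $\{1<|x|<2\}$ and equal to $1$ on $\{5/4\le|x|\le7/4\}$. Let $f_1,f_2,\dots$ be the functions
\[\chi(x)\,e^{-\sqrt{|\nu|}}\cos\langle\nu,x\rangle,\qquad \chi(x)\,e^{-\sqrt{|\nu|}}\sin\langle\nu,x\rangle\qquad(\nu\in\Z^n),\]
listed in order of increasing $|\nu|$. Fix a small $\varepsilon_0>0$ and set
\[g_a=\exp\Bigl(2\varepsilon_0\sum_l a_lf_l\Bigr)\,g_0,\]
where the $a_l$ are independent and uniformly distributed in $[-1,1]$. The metrics $g_a$ are uniformly Gevrey, agree with $g_0$ on $\{|x|\le1\}$, and tend to $g_0$ in $C^\infty$ as $\varepsilon_0\to0$. For each of them, geodesics in the coordinate ball are nearly straight and $|x|^2$ is strictly convex.

A {\it pass} of a unit speed geodesic is a local minimum of $|x|$ with value less than $3$. Its {\it depth} is $\max(0,-\log|x|)$. Distinct passes are more than $10$ units of time apart. A {\it flight} is a unit speed geodesic $\gamma:[0,\ell]\to M$ such that $\ell\ge10$ and
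\[\mu(\gamma):=\max\{|\gamma(0)|,|\gamma(\ell)|\}\le1/10.\]
We write $u=\gamma'(0)$ and $v=\gamma'(\ell)$. The {\it inner} passes of $\gamma$ are those at times in $[1,\ell-1]$. The {\it weight} $w(\gamma)$ is $\ell^2$ plus the sum of the depths of the inner passes.

\begin{Proposition}\label{dioph}
For almost every $a$ there is $K$ such that any two flights $\gamma_1,\gamma_2$ of $g_a$ satisfy
\[\max\{\mu(\gamma_1),\,\mu(\gamma_2),\,|\tau(v_1+v_2)|\}\ge e^{-K(w(\gamma_1)+w(\gamma_2))}.\]
\end{Proposition}

The reason is a count of dimensions. Two geodesics leaving $p$ depend on $2(n-1)$ parameters. Their return to $p$ imposes the same number of conditions, and the condition on $\tau$ is one too many. To make use of this we must be able to move the ends of the flights independently.

Let $k\in\{1,2\}$. A tuple $(\gamma_1,\dots,\gamma_k)$ of flights is {\it $w$-regular} if
\[\sum_iw(\gamma_i)\le w,\qquad |u_i-u_j|\ge e^{-w}\ \ (i\ne j),\qquad |u_i+v_j|\ge e^{-w}\ \ (\text{all }i,j).\]
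In particular $\ell_i\le\sqrt w$. Let $\Phi=(\phi^a_{\ell_i}(u_i))_{i\le k}$ be the tuple of final vectors, together with their base points, where $\phi^a$ is the geodesic flow of $g_a$. We regard $\Phi$ as a function of $a$, of the initial vectors and of the lengths. By Gronwall's inequality, its partial derivatives of order at most two are bounded by $e^{C\sqrt w}$.

\begin{Lemma}\label{jac}
Let $w$ be large, and consider a $w$-regular tuple of flights of $g_a$ with $\mu(\gamma_i)\le e^{-2w}$. There is a set $\mathcal J$ of $k(2n-2)$ indices $l\le Cw^{2n}$ such that the Jacobian of $\Phi$ with respect to the variables $(a_l)_{l\in\mathcal J}$ and $\ell_1,\dots,\ell_k$ has absolute value at least $e^{-Cw}$. The constants do not depend on $a$.
\end{Lemma}

\begin{proof}
Varying the lengths gives the directions of the flow. Suppose that the metric is multiplied by $e^{2s\zeta}$, where $\zeta$ vanishes on $\{|x|\le1\}$. The normal part $V$ of the variation of a flight at $s=0$ satisfies
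\[V''+R(V,\gamma')\gamma'=(\nabla\zeta)^\perp,\qquad V(0)=V'(0)=0.\]
For every normal Jacobi field $J$ we then have
\[\langle V'(\ell),J(\ell)\rangle-\langle V(\ell),J'(\ell)\rangle=\int_0^\ell d\zeta(J)\,dt.\]
Let $J_i$ be normal Jacobi fields along the $\gamma_i$ with $\sum_i(|J_i(\ell_i)|^2+|J_i'(\ell_i)|^2)=1$, and put $\mathcal L(\zeta)=\sum_i\int d\zeta(J_i)\,dt$. It suffices to prove that
\begin{equation}\label{goal}
|\mathcal L(f_l)|\ge e^{-Cw}\qquad\text{for some } l\le Cw^{2n}.
\end{equation}
Indeed, we can then choose the vectors $\partial\Phi/\partial a_l$ one at a time, each at distance at least $e^{-Cw}$ from the span of the flow directions and of the vectors already chosen.

We first construct a test function. For some $i$ the number $\delta=|J_i(0)|+|J_i'(0)|$ is at least $e^{-C\sqrt w}$. Put $J=J_i/\delta$ and $c=\gamma_i|_{[0,2]}$. Let $\beta\ge0$ be a translate of a fixed Gevrey bump function, equal to $1$ within distance $1/16$ of $c(3/2)$ and supported within distance $1/8$ of it. Let $c_1,\dots,c_q$ be the other arcs of the flights that meet the support of $\beta$. Each of them belongs to an inner pass, or is an initial or a final arc. Thus $q\le C\sqrt w$.

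Extend these arcs across $\{|x|\le10\}$. Let $y_j$ be the normal part of the Fermi coordinates along $c_j$, and let $(t,y)$ be Fermi coordinates along $c$. All these coordinates are uniformly Gevrey on $\{|x|\le3\}$. Define
\[\zeta=\beta\,\langle J(t),y\rangle\prod_{j=1}^q|y_j|^2.\]
Then $d\zeta=0$ along every $c_j$, and so
\begin{equation}\label{test}
\mathcal L(\zeta)=\delta\int_0^2\beta(c(t))\,|J(t)|^2\prod_{j=1}^q|y_j(c(t))|^2\,dt.
\end{equation}

Let $Y$ be one of the functions $y_j\circ c$, or the field $J$ written in a parallel frame. As the metric is nearly Euclidean, the geodesic and Jacobi equations give $|Y''|\le\Delta/100$, where $\Delta=|Y|+|Y'|$. Hence $\Delta$ varies by a factor less than $8$ on $[0,2]$. Suppose that $|Y(t_0)|\le\theta\Delta(0)$, with $\theta\le1/100$. Then $|Y'(t_0)|\ge0.92\,\Delta(t_0)$, while $Y'$ varies by at most $0.16\,\Delta(t_0)$. It follows that $|Y(t)-Y(t_0)|\ge\Delta(0)|t-t_0|/11$. So the set $\{|Y|\le\theta\Delta(0)\}$ has measure at most $22\theta$.

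For $Y=J$ we have $\Delta(0)=1$. If $c_j$ belongs to an inner pass of depth $s$, then $\Delta(0)\ge e^{-s}/2$. If $c_j$ is an initial or a final arc, then it issues from a point within $e^{-2w}$ of $p$, in a direction $u_{i'}$ with $i'\ne i$, or in a direction $-v_{i'}$. That direction makes a small angle with $u_i$, because the arc meets the support of $\beta$. Regularity then gives $\Delta(0)\ge e^{-w}/2$. There are at most three arcs of this last kind, and the depths add up to at most $w$. Take $\theta=1/(1000(q+1))$ and discard the $q+1$ exceptional sets in (\ref{test}). We obtain
\[\mathcal L(\zeta)\ge\theta^{2q+2}e^{-Cw}\ge e^{-Cw}.\]

It remains to expand $\zeta$ in the functions $f_l$. For fixed $A$ the norm $\sum_j\|D^j\,\cdot\,\|/(A^j(j!)^2)$ is submultiplicative, so $\|D^j\zeta\|\le C^{q+2}A^j(j!)^2$ for a suitable $A$. Hence the Fourier coefficients of $\zeta$ on $\re^n/2\pi\Z^n$ are bounded by $C^{q+3}e^{-\sqrt{|\nu|}/C}$. We also have $\zeta=\chi\zeta$, and $\mathcal L$ has norm at most $e^{C\sqrt w}$ as a functional on $C^1$. Truncate the Fourier series at $|\nu|\le(C'w)^2$, with $C'$ a large constant, and multiply by $\chi$. This changes $\mathcal L(\zeta)$ by less than half its value. The result is a combination of the $f_l$ with $l\le Cw^{2n}$, and its coefficients have total absolute value at most $e^{Cw}$. This proves (\ref{goal}).
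\end{proof}

\begin{Lemma}\label{bc}
There is $K_0$ such that, for almost every $a$ and all sufficiently large integers $w$, every $w$-regular tuple of flights of $g_a$ satisfies
\[\max\{\mu(\gamma_1),\dots,\mu(\gamma_k),|\Theta|\}>e^{-K_0w}.\]
Here $\Theta$ is either $\tau(v_1)$ or $\tau(v_1-u_1)$ if $k=1$, and $\Theta=\tau(v_1+v_2)$ if $k=2$.
\end{Lemma}

\begin{proof}
Fix one of the three choices of $\Theta$ and put $D=e^{-K_0w}$. The constants below do not depend on $K_0$, provided that it is large. We let the geodesics start exactly at $p$, so that $\Phi$ is a function of $a$, of $u\in(S_pM)^k$ and of $\ell\in[0,\sqrt w+1]^k$. Fix a large constant $C_1$. For a set $\mathcal J$ as in Lemma \ref{jac}, let $Z_{\mathcal J}$ be the set of triples $(a,u,\ell)$ such that the Jacobian associated with $\mathcal J$ has absolute value at least $e^{-C_1w}$, the endpoints lie within $e^{C_1w}D$ of $p$, and $|\Theta|\le e^{C_1w}D$.

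Fix $u$ and the $a_l$ with $l\notin\mathcal J$. The last two conditions confine $\Phi$ to a set of measure at most $e^{Cw}D^{kn+1}$. Cut the space of the remaining variables into $e^{Cw}$ cubes of side $e^{-Cw}$. By the bound on second derivatives, $\Phi$ is injective on each cube that meets $Z_{\mathcal J}$. Changing variables and using Fubini's theorem, we find that $Z_{\mathcal J}$ has measure at most $e^{Cw}D^{kn+1}$.

Suppose that the inequality of the lemma fails for some $w$-regular tuple of $g_a$. Move its initial points to $p$, and vary its directions and lengths by at most $D$. By Lemma \ref{jac} and the bounds on the derivatives of $\Phi$, all the resulting triples lie in one set $Z_{\mathcal J}$. The slice of this set over $a$ therefore has measure at least $D^{kn}/C$. There are at most $e^{Cw}$ possible sets $\mathcal J$, so the probability of failure is at most $e^{Cw}D$. For large $K_0$ this is summable in $w$, and the Borel--Cantelli lemma applies.
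\end{proof}

\begin{proof}[Proof of Proposition \ref{dioph}]
Let $a$ be as in Lemma \ref{bc}. We may assume that the weights are finite. A flight and its reverse have opposite velocities at time $\ell/2$, so $\max\{\mu(\gamma),|u+v|\}\ge e^{-C\ell}$. Thus a single flight either has $\mu(\gamma)\ge e^{-C\ell}$, or is $w$-regular for all $w\ge Cw(\gamma)$. By Lemma \ref{bc} there is $K_1$ such that every flight satisfies
\begin{equation}\label{single}
\max\bigl\{\mu(\gamma),\ \min\{|\tau(v)|,|\tau(v-u)|\}\bigr\}\ge e^{-K_1w(\gamma)}.
\end{equation}

Choose $K_2$ large compared with $K_1$ and with the constants above, and then $K$ large compared with $K_0K_2$. Put $w=w(\gamma_1)+w(\gamma_2)$, and suppose that the inequality of the proposition fails. We claim that the pair is $\lceil K_2w\rceil$-regular. This will contradict Lemma \ref{bc}.

We have already bounded $|u_i+v_i|$ from below. If $|u_1+v_2|<e^{-K_2w}$, then $|\tau(v_1-u_1)|\le2e^{-K_2w}$, contrary to (\ref{single}). The same argument applies to $|u_2+v_1|$.

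Suppose finally that $|u_1-u_2|<e^{-K_2w}$, and assume that $\ell_1\le\ell_2$. The two orbits stay within $\delta=e^{(C-K_2)w}$ of each other up to time $\ell_1$. Near that time the geodesic $\gamma_2$ has a pass of depth greater than $w$, which cannot be an inner pass. It follows that $\ell_2-\ell_1\le C\delta$ and $|v_1-v_2|\le C\delta$. But then $|\tau(v_1)|\le C\delta$, again contrary to (\ref{single}).
\end{proof}

\section{Inserting the needle: Proofs of Theorems A and B}

Fix a metric $g=g_a$ for which Proposition \ref{dioph} holds. As $g_0$ and $\varepsilon_0$ vary, such metrics and their constant multiples form a $C^\infty$-dense set. Let $T$ be a large integer and put
\begin{equation}\label{param}
m=\lceil\exp((\log T)^3)\rceil,\qquad r=e^{-m},\qquad B=\{|x|<30r\}.
\end{equation}
We shall see that $m$ is large enough to make visits to $B$ rare. At the same time $\log m$, which governs the cost of a visit, is negligible compared with $\sqrt T$.

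\subsection{The metric}

Near $p$ we use the {\it rescaled} coordinates $X=x/r=(t,y)$, where $t$ is the first coordinate, and we divide lengths and times by $r$. Take a Gevrey function $\chi_0$ with values in $[0,1]$, equal to $1$ on $\{|X|\le20\}$ and supported in $\{|X|<30\}$. Set $\bar g=g+\chi_0(X)(\euc-g)$. Since $x$ are normal coordinates, the rescaled metrics $\bar g$ are uniformly Gevrey on $\{|X|\le200\}$, and they differ from $\euc$ there by $O(r^2)$ in $C^2$.

Replace the cylinder $\{|t|\le1,\ |y|\le r\}$ by the needle $\mathcal N$, and call the resulting metric $g'$. It is a smooth metric on $M\#\Sigma$, equal to $g$ outside $B$. The region $\Sigma^\circ$ that replaces $B$ has diameter $O(r)$ and volume $O(r^n)$. This gives (1) and (2) in Theorem B.

A {\it collision} is a maximal interval of time that a unit speed $g'$-geodesic spends in the interior of $\Sigma^\circ$. By Lemma \ref{needle}(a) and the near flatness of $\bar g$, a collision lasts at most $Cr$, and it changes the component $\tau$ of the velocity by at most $Cr$.

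\subsection{Collisions are rare}

\begin{Lemma}\label{rare}
If $T$ is large, a time interval of length $T$ contains at most two collisions of any $g'$-geodesic.
\end{Lemma}

\begin{proof}
Between collisions the curve is a $g$-geodesic. Call the collisions and the passes of these arcs {\it encounters}. They are at least $10$ units of time apart, so the interval contains at most $T$ of them. Assign the depth $m$ to a collision, and let $s_1,s_2,\dots\in[0,m]$ be the successive depths. We claim that there is $K'\ge1$, independent of $T$, such that for all $i<j<k$
\begin{equation}\label{triple}
\min\{s_i,s_j,s_k\}\le K'\Bigl(T^2+\sum_{i<l<k,\ l\ne j}s_l\Bigr).
\end{equation}
This is clear if the left side is at most $3$, or if a collision occurs in the sum. Otherwise, the arc from encounter $i$ to encounter $j$ is a flight, and so is the reverse of the arc from $j$ to $k$. Their total weight is at most the expression in parentheses. For both of them $\mu\le Ce^{-\min\{s_i,s_j,s_k\}}$, and we have $|\tau(v_1+v_2)|\le Ce^{-m}$. So (\ref{triple}) follows from Proposition \ref{dioph}.

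Put $b_q=T^2(4K'^2T)^{q-1}$. We show by induction that among at most $2^q$ consecutive encounters, no more than two have depth greater than $b_q$. For $q=1$ there is nothing to prove. Among at most $2^{q+1}$ consecutive encounters, the inductive hypothesis leaves at most four exceptional ones, and the other depths add up to at most $Tb_q$. If there are three or four exceptional encounters, apply (\ref{triple}) to the first three. One of them has depth at most $2K'Tb_q$. If there are four, apply (\ref{triple}) next to the three that remain. One of those has depth at most $2K'Tb_q+2K'^2Tb_q\le b_{q+1}$. This completes the induction.

For $q=\lceil\log_2T\rceil$ we have $b_q\le\exp(C(\log T)^2)<m$, and the lemma follows.
\end{proof}

\subsection{The cost of a collision}

Let $\Omega\subset SM$ be the compact set of unit vectors based outside $B$. It is also a subset of the unit sphere bundle of $g'$, whose geodesic flow we denote by $\phi'_t$.

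\begin{Lemma}\label{cross}
Let $k\in\{1,2\}$. Let $E_k$ be the set of vectors $v\in\Omega$ whose orbit begins a collision before time $1$ and for which $\phi'_k(v)\in\Omega$. Then $c_m(\phi'_k|_{E_k})\le m^C$.
\end{Lemma}

\begin{proof}
By (\ref{elem}), it is enough to split $E_k$ into $Cm$ sets on each of which $\phi'_k$ is a composition of boundedly many elementary maps.

A vector $v\in E_k$ is based in $\{|x|\le2\}$. Let $t_*(v)$ be the time of closest approach to $p$ of its $g$-geodesic within the coordinate ball. This is a Gevrey function of $v$, because $|x|^2$ is strictly convex. First move along the $g$-geodesic to time $t_*-40r$. The vector obtained lies on the same $g'$-geodesic as $v$, before the collision, and $39\le|X|\le51$ there. Passing to its rescaled coordinates is an elementary map. From now on we carry $t_*$ as an extra coordinate.

Next we advance by the rescaled time $100$. For the geodesics that miss the needle during this collision, this is the flow of $\bar g$, which is uniformly Gevrey. For the others, we first follow the flow of $\bar g$ for time $37$. This brings the vector into the set $E$ of Lemma \ref{needle}(b). We apply that lemma, after which the vector has passed the needle and is still in the flat region. Then we follow the flow of $\bar g$ for time $53$.

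In both cases the geodesic has now left $\Sigma^\circ$, and it is on the outgoing $g$-geodesic that contains $\phi'_k(v)$. We finish by following the flow of $g$ for the unscaled time $k-t_*-60r$. This last map is uniformly Gevrey.
\end{proof}

\subsection{Counting orbits}

\begin{proof}[Proof of Theorem B]
Only (3) remains to be proved. Let $h=\en(g)$ and $\eta>0$. We cut each $\phi'$-orbit that starts in $\Omega$ into steps of integer length, with endpoints in $\Omega$, by the following rule. If a collision begins within the next unit of time, we take a {\it crossing step} of length $1$ or $2$, whichever is the first to end in $\Omega$. Otherwise we take a {\it free step}, whose length is the largest integer $\ell\le T$ for which the orbit stays in $\Omega$. On a free step $\phi'_\ell=\phi_\ell$.

Fix $t\ge T$, and continue until the total length is at least $t$. That length is at most $t+T$. A free step shorter than $T$ is followed by a crossing step. By Lemma \ref{rare} there are therefore at most $Ct/T$ steps, and at most $(T+3)^{Ct/T}$ possible sequences of types and lengths.

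Fix such a sequence and $0<\rho\le1$. We apply Lemma \ref{span}, with the costs given by Proposition \ref{free} and Lemma \ref{cross}. The initial vectors that produce this sequence fall into at most
\[C\rho^{-d}\exp\Bigl((h+4\eta)(t+T)+C\,\frac tT\,\sqrt T\log m\Bigr)\]
sets, in each of which the orbits are $\rho$-close at the endpoints of all the steps. No step is longer than $T$, and the flow $\phi'$ is uniformly continuous for such times. So, given $\varepsilon>0$, we can choose $\rho$ independently of $t$ in such a way that these orbits stay $\varepsilon$-close during all of $[0,t]$. Every unit vector outside $\Omega$ lies in $\Omega$ one unit of time later. Letting $t\to\infty$, we conclude that
\[\en(g')\le h+4\eta+C\,\frac{\log m}{\sqrt T}+C\,\frac{\log(T+3)}{T}.\]
The constant does not depend on $T$, and by (\ref{param}) the last two terms tend to zero as $T\to\infty$. Since $\eta$ is arbitrary, the theorem is proved.
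\end{proof}

\begin{proof}[Proof of Theorem A]
For $n\le6$, $n\ne4$, every homotopy sphere is standard, so we assume that $n\ge7$. By the upper semicontinuity of entropy \cite{N,Y}, $\hm(M)^n$ is the infimum of $\en(g)^n\,{\rm Vol}(M,g)$ over any $C^\infty$-dense set of metrics. Theorem B then gives $\hm(M\#\Sigma)\le\hm(M)$. Homotopy spheres form a group under connected sum \cite{KM}. The same inequality, applied to $M\#\Sigma$ and the inverse of $\Sigma$, gives $\hm(M)\le\hm(M\#\Sigma)$.
\end{proof}

\section{Other summands: Proof of Theorem C}

In this section $\Omega Y$ denotes the space of based loops of $Y$. The boundary sphere of $X^\circ$ is adjoint to a map $S^{n-2}\to\Omega X^\circ$. Let $\omega$ be the homology class of this map.

\begin{Lemma}\label{omega}
If $n\ge3$ and $X$ is not a homotopy sphere, then $\omega\ne0$ in $H_{n-2}(\Omega X^\circ;\F)$ for some field $\F$.
\end{Lemma}

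\begin{proof}
If $\pi_1(X)\ne1$, the universal covering of $X^\circ$ has at least two boundary spheres. Each of them is nonzero in homology modulo $2$. One of them is the homology suspension of $\omega$, so $\omega\ne0$.

If $X$ is simply connected, choose $\F$ such that $H^k(X;\F)\ne0$ for some $0<k<n$. The top cell of $X$ defines a class in $H_{n-1}(\Omega X,\Omega X^\circ)$ with boundary $\omega$, and the suspension of this class generates $H_n(X,X^\circ)$. If $\omega$ were zero, the fundamental class of $X$ would come from the suspension of $\Omega X$. Products of cohomology classes of positive degree vanish on a suspension, so this would contradict Poincar\'e duality.
\end{proof}

\begin{proof}[Proof of Theorem C]
Choose a base point $q\ne p$ at distance less than $1/4$ from $p$, and put $\Gamma=\pi_1(M,q)$ and $\lambda=\lambda(g)$. Let $|\gamma|$ be the least length of a loop in the class $\gamma$, and let $N(R)$ be the number of classes with $|\gamma|\le R$. Since $M$ is compact, $N(R+R')\le CN(R)N(R')$, and hence $N(R)\ge e^{\lambda R}/C$. As $\Gamma$ is infinite, the series $\sum e^{-\lambda|\gamma|}$ diverges, whether or not $\lambda=0$. We can therefore choose a finite set $A\subset\Gamma\setminus\{1\}$, loops $\alpha_\gamma$ representing its elements and missing $p$, and a number $c>0$, such that
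\begin{equation}\label{series}
\sum_{\gamma\in A}e^{-(\lambda+c)L_\gamma}>1,\qquad\text{where } L_\gamma=(1+c)({\rm length}_g(\alpha_\gamma)+1).
\end{equation}
Take $B$ so small that it misses these loops, and that $\partial B$ is swept out by loops at $q$ in $M\setminus B$ of length at most $1$. This sweep-out represents the image of $\omega$, which we also denote by $\omega$.

For each word $(\gamma_1,\dots,\gamma_k)$ in the letters of $A$, consider the product
\begin{equation}\label{words}
\omega\,\alpha_{\gamma_1}\,\omega\,\alpha_{\gamma_2}\cdots\omega\,\alpha_{\gamma_k}\in H_*(\Omega(M\#X);\F),
\end{equation}
with $\F$ as in Lemma \ref{omega}. It is represented by loops of $g'$-length at most $\sum L_{\gamma_i}$. We claim that these classes are linearly independent.

It is enough to treat finitely many words with the same product in $\Gamma$. Let $\widehat M$ be the covering of $M\#X$ with group $\Gamma$. It is obtained from the universal covering of $M$ by replacing each lift $B_\gamma$ of $B$ by a copy $X^\circ_\gamma$ of $X^\circ$. We multiply the classes (\ref{words}) on the right by the inverse of the common product and lift them to $\widehat M$. They become
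\begin{equation}\label{lifted}
\omega_1\,\omega_{\gamma_1}\,\omega_{\gamma_1\gamma_2}\cdots\omega_{\gamma_1\cdots\gamma_{k-1}},
\end{equation}
where $\omega_\gamma$ is the class defined by the sphere $\partial B_\gamma$.

Only finitely many indices $\gamma$ occur in (\ref{lifted}). Collapse all the other copies of $X^\circ$ to balls. Since $\Gamma$ is infinite, we can join the remaining spheres $\partial B_\gamma$ to infinity by disjoint proper rays. The Pontryagin--Thom construction for these rays maps the exterior of the $X_\gamma^\circ$ to $\bigvee\partial B_\gamma$, and after a homotopy it is the inclusion on each boundary sphere. It thus extends to a map $\widehat M\to\bigvee X^\circ_\gamma$, which sends $\omega_\gamma$ to the class $\omega$ of the corresponding summand.

Over a field, the loop space homology of a wedge is the free product of the algebras of the summands. In (\ref{lifted}) consecutive indices are different, and distinct words give distinct sequences of indices. By Lemma \ref{omega} the images of these classes are linearly independent, which proves the claim.

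By (\ref{series}), the number of words with $\sum L_{\gamma_i}\le R$ has upper exponential growth rate at least $\lambda+c$. By Morse theory, any two nonconjugate points of $(M\#X,g')$ are joined by at least that many geodesics of length at most $R+2\,{\rm diam}(g')$; see \cite[Chapter 5]{P}. Ma\~n\'e's formula \cite{Ma} identifies $\en(g')$ with the exponential growth rate of the average number of geodesics between two points. Hence $\en(g')\ge\lambda+c$.
\end{proof}

Theorem C concerns only metrics that are controlled outside $B$, so it gives no lower bound for $\hm(M\#X)$. It does suggest the following question.

\medskip
{\bf Question}: Let $H$ be a closed hyperbolic manifold of dimension at least three, and suppose that $\hm(H\#X)=\hm(H)$. Must $X$ be a homotopy sphere?

\end{document}
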